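# Rigorous Study of Aging Dynamics in the Hierarchical Ising Spin-Glass Model: Effective Stiffness in the Quasi-Equilibrium Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study isothermal aging of the Gaussian Ising spin glass on the Migdal–Kadanoff lattice of dimension $d\ge3$ under single-spin heat-bath dynamics. Throughout the ordered phase, we prove that the spin auto-correlation function lies below its equilibrium value by an amount of order $TL^{-\theta}(L/R)^{d-\theta}$. Here $\theta$ is the stiffness exponent, and the droplet size $L$ and domain size $R$ are shown to obey the same logarithmic growth law. The bounds are two-sided and hold up to $\tau=t_{\rm w}$, for all large waiting times outside crossover windows of arbitrarily small relative weight. This is the effective-stiffness law of the droplet theory, which has so far rested on scaling arguments and fits. The cubic lattice is not covered.

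**Keywords:** spin glass, aging, droplet theory, effective stiffness, hierarchical lattice

## 1. Introduction

A spin glass quenched below its transition temperature relaxes in a way that depends on the time $t_{\rm w}$ elapsed since the quench. The standard probe is the auto-correlation function

$$C(\tau;t_{\rm w})=\overline{\langle S_x(t_{\rm w}+\tau)S_x(t_{\rm w})\rangle},\tag{1.1}$$

averaged over thermal histories, sites and samples. For $\tau\ll t_{\rm w}$ it is close to its equilibrium value. The droplet theory of Fisher and Huse [1] predicts the remaining difference,

$$\Delta C\equiv C_{\rm eq}(\tau)-C(\tau;t_{\rm w})\sim \frac{T}{L(\tau)^{\theta}}\left(\frac{L(\tau)}{R(t_{\rm w})}\right)^{\kappa},\qquad \kappa=d-\theta .\tag{1.2}$$

Here $L(\tau)$ is the size of the droplets that flip within time $\tau$, and $R(t_{\rm w})$ is the distance between domain walls.

Komori, Yoshino and Takayama [2] worked out this prediction and tested it on the three-dimensional Gaussian model. Their data allowed $\kappa\simeq2.3$–$3.1$. They had to treat the factor $L^{-\theta}$ as a constant, and they could not distinguish a power-law growth of $R$ from a logarithmic one. Later simulations in four dimensions [3] and susceptibility experiments [4] support the scaling form. The rigorous entropy-production bound of ref. [5] controls the violation of the fluctuation-dissipation theorem, but it does not determine $\Delta C$. To our knowledge, eq. (1.2) has not been derived from the microscopic dynamics of any spin glass.

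We give such a derivation for the Migdal–Kadanoff lattice [6], the usual testing ground of the droplet theory. For every $d\ge3$ and every temperature in the ordered phase we prove the following.

i) The correction $\Delta C$ is positive and obeys eq. (1.2) up to constant factors, including the prefactor $TL^{-\theta}$. The exponent is exactly $\kappa=d-\theta$, and the law remains valid up to $\tau=t_{\rm w}$.

ii) The lengths $L$ and $R$ follow the same law $(b^{-1}\ln t)^{1/(d-1)}$, with an explicit constant $b$.

iii) The excess energy is of order $R^{\theta-d}$, with the same exponent $\theta$.

Aging on this lattice has been simulated directly [7]. It has also been studied with coarse-grained rules in which successive length scales are assumed to thermalize in turn [8]. Drossel and Moore [9] obtained the barrier exponent $d-1$, and static corrections to the energy were analyzed in ref. [10]. The earlier rigorous work concerns equilibrium order, proved by Collet and Eckmann [11] in very high dimension and by Pei [12] down to $d=3$ and below. We borrow from ref. [12] the use of the peakedness order and the contraction constant $302/315$.

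Section 2 recalls the scaling argument and the assumptions in it. Section 3 states and proves the theorem. Section 4 discusses its implications and limits.

## 2. Droplet Picture

In equilibrium a droplet of size $L$ has a typical gap $\Upsilon L^\theta$. Droplets of this size therefore contribute

$$I(L)\sim \frac{T}{\Upsilon L^{\theta}}\tag{2.1}$$

to $1-C$. Fisher and Huse argued that frozen walls a distance $R$ apart replace $\Upsilon$ by

$$\Upsilon^{\rm eff}\simeq\Upsilon\,[1-c\,(L/R)^{d-\theta}].\tag{2.2}$$

Summing eq. (2.1) over sizes up to $L(\tau)$ then gives eq. (1.2).

This argument makes three assumptions.

1. The aging state is an equilibrium state with frozen walls.
2. The walls lower the typical gap by the relative amount $(L/R)^{d-\theta}$.
3. The density of nearly gapless droplets follows the typical gap.

We prove the first assumption in §3.4. The other two are replaced in §3.3 by an exact linear recursion for the bias that the walls impose on each length scale. The recursion preserves positivity and asymptotically conserves the excess energy density. This conservation law fixes the exponent at $d-\theta$.

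## 3. Results

### 3.1 Model and main theorem

Let $d\ge3$ and $n=2^{d-1}$. A *block* of level 0 is a bond, whose ends are its *poles*. A block of level $m$ consists of $n$ parallel *branches* between two poles. Each branch is made of two blocks of level $m-1$, its *halves*, joined at a *midpoint*, which is a site of level $m$. A block of level $m$ has length $2^m$ and contains $2^{dm}$ bonds.

The system is a block of level $N$ with Hamiltonian $-\sum J_{xy}S_xS_y$ and independent standard Gaussian couplings. Its two poles are fixed at independent random values.

The lattice is bipartite. One Monte Carlo step (MCS) applies the heat-bath rule to all spins of level 1 and then to all other free spins. The initial spins are independent and uniform. We write $e(t)$ for the mean energy per bond. The quantities $C_{\rm eq}$ and $e_{\rm eq}$ refer to the Gibbs state of the same system, and $\mathbb E$ is the disorder average.

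Summing out the interior of a level-$m$ block leaves a dimensionless coupling $K_m$ between its poles. We have $K_0=J/T$, and $K_m$ is the sum of $n$ independent copies of the branch coupling

$$U_m=K\star K'=\tfrac12\ln\frac{\cosh(K+K')}{\cosh(K-K')},\tag{3.1}$$

where $K,K'$ are independent copies of $K_{m-1}$. We denote by $V_m$ a sum of $n-1$ independent copies of $U_m$.

The *ordered phase* is the set of temperatures at which $|K_m|\to\infty$ in probability. For $d=3$ it contains all $T\le6/7$, while numerically $T_{\rm c}\simeq0.88$–$0.89$ [12]. Define

$$b=\frac1n\sum_{m\ge0}n^{-m}\,\mathbb E\ln\left(1+\frac{\sinh^2K_m}{\cosh^2K_m'}\right),\qquad L(t)=R(t)=\left(\frac{\ln t}{b}\right)^{1/(d-1)} .\tag{3.2}$$

Fix $0<\varepsilon\le1/2$. We call $t_{\rm w}$ *regular* if, for some integer $k$,

$$(1+\varepsilon)\,b\,n^k\le\ln t_{\rm w}\le(1-\varepsilon)\,b\,n^{k+1}.\tag{3.3}$$

The other times fill a fraction $O(\varepsilon)$ of the $\ln\ln t_{\rm w}$ axis. We write $X\lesssim Y$ if $X\le cY$ for a constant $c$, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

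**Theorem.** *There is an exponent $\theta\in(0,(d-1)/2]$, depending only on $d$, with the following properties. Let $T$ lie in the ordered phase. Then $(\mathbb EK_m^2)^{1/2}\asymp2^{\theta m}/T$. Moreover, there is $\tau_*=\tau_*(d,T,\varepsilon)$ such that for every regular $t_{\rm w}$, all $\tau_*\le\tau\le t_{\rm w}$ and all $2^N>R(t_{\rm w})$,*

$$C_{\rm eq}(\tau)-C(\tau;t_{\rm w})\asymp\frac{T}{L(\tau)^{\theta}}\left(\frac{L(\tau)}{R(t_{\rm w})}\right)^{d-\theta},\tag{3.4}$$

$$e(t_{\rm w})-e_{\rm eq}\asymp R(t_{\rm w})^{\theta-d}.\tag{3.5}$$

*The implied constants depend only on $d$ and $T$. For $T$ below some $T_0(d)>0$ they depend only on $d$.*

### 3.2 Renormalized couplings

For a symmetric random variable $X$, put $F_X(x)=P(|X|\le x)$ and $\bar F_X=1-F_X$. Let $p_X$ be its density and $\|X\|$ its root mean square. We call $X$ *unimodal* if $p_X$ is nonincreasing in $|x|$, an atom at zero being allowed. We use two sets of classical facts [13].

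**(U)** If $X$ is unimodal, then $P(|X+y|>x)$ is nondecreasing in $|y|$. Sums of independent unimodal variables are unimodal. Consequently, enlarging the tails $\bar F$ of such summands enlarges the tail of their sum.

**(LC)** If $Y$ is symmetric and log-concave, then $\bar F_Y$ is log-concave and $F_Y(x)\asymp\min(1,x/\|Y\|)$. Every $L^p$ norm of $Y$ is at most $c_p\|Y\|$. Independent sums preserve log-concavity.

**Lemma 1.** *There is $\theta\in(0,(d-1)/2]$ such that, with $\Lambda_m=2^{\theta m}/T$, the following holds in the ordered phase. Each $X\in\{K_m,U_m,V_m\}$ is unimodal and satisfies:*

*(a) $(\mathbb E|X|^p)^{1/p}\lesssim\Lambda_m$ for each $p$;*

*(b) $F_X(x)\lesssim(1+x)/\Lambda_m$;*

*(c) for each $M$, $p_X\gtrsim1/\Lambda_m$ on $[-M\Lambda_m,M\Lambda_m]$ once $m$ is large.*

*The ordered phase contains an interval $(0,T_0]$, on which the constants and thresholds are uniform.*

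*Proof.* **Unimodality** (see also [12]). The variable $y=-\ln\tanh|K|$ is additive under $\star$. Its density is $\tilde p_K(y)/\sinh y$, where $\tilde p_K$ is $p_K$ written as a function of $y$. Hence

$$\tilde p_U(z)=2\int_0^z\tilde p_K(y)\,\tilde p_K(z-y)\coth y\,dy .$$

If $\tilde p_K$ is nondecreasing, so is $\tilde p_U$. Together with (U), this proves unimodality.

**Zero temperature.** Let $\mathcal R$ be the map $K_{m-1}\mapsto K_m$ on laws. Let $\mathcal R_0$ be the same map with $\star$ replaced by ${\rm sgn}(KK')\min(|K|,|K'|)$. Note that

$$\min(|K|,|K'|)-1\le|K\star K'|\le\min(|K|,|K'|).\tag{3.6}$$

The zero-temperature branch coupling has density $2p_Y\bar F_Y$. Thus $\mathcal R_0$ preserves symmetric log-concavity. It also commutes with rescaling and satisfies $\|\mathcal R_0Y\|\le\sqrt n\,\|Y\|$.

A unimodal law has a larger tail than the uniform law with the same peak density. For a uniform input, a branch coupling is a sum of two uniform variables, and four branches multiply the peak density by $302/315$. By (U) and (LC), therefore,

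$$\|\mathcal R_0^iY\|\gtrsim(315/302)^i\,\|Y\|.\tag{3.7}$$

**One-step stability.** Let $K$ be unimodal, $Y$ symmetric and log-concave, and $\eta$ small. Suppose that $\|Y\|\ge\eta^{-2}$ and $\bar F_K\ge\bar F_Y-\eta^2$. We claim that

$$\bar F_{\mathcal RK}(x)\ge\bar F_{\mathcal R_0Y}\big((1+c\eta)x\big)-c\eta^3 .\tag{3.8}$$

Let $X$ be the zero-temperature branch coupling formed from $Y$, and put $Z=\mathcal R_0Y$. By eq. (3.6),

$$\bar F_U(x)\ge\big(\bar F_Y(x)-O(\eta^2)\big)_+^2\ge(1-\eta)\bar F_X(x)-O(\eta^3).$$

Let $\tilde Z$ be a sum of $n$ copies of $X$, each independently replaced by zero with probability $\eta$. Exchanging the summands one at a time and using (U) gives $\bar F_{\mathcal RK}\ge\bar F_{\tilde Z}-O(\eta^3)$. If at least one copy survives, the conditional tail of $\tilde Z$ is at least $\bar F_X$. Hence

$$\bar F_Z-\bar F_{\tilde Z}\le n\eta\,(\bar F_Z-\bar F_X)+\eta^n .$$

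By (LC), $\bar F_Z-\bar F_X\le\min(\bar F_Z,F_X)\lesssim F_Z\bar F_Z$. Log-concavity also gives

$$\bar F_Z((1+t)x)\le\bar F_Z(x)^{1+t}\le\bar F_Z(x)\,[1-tF_Z(x)],\qquad0\le t\le1.$$

Taking $t=c\eta$ proves eq. (3.8).

**Iteration.** Apply eq. (3.8) repeatedly with $\eta_i^2=2/\|\mathcal R_0^iY\|$. By eq. (3.7), $\sum_i\eta_i\lesssim\eta_0$. If $\eta_0$ is small, the accumulated rescaling is at most 2, and $c\eta_i^3\le\eta_i^2/\sqrt n\le\eta_{i+1}^2$. So there is a constant $\varsigma$ such that $\|Y\|\ge\varsigma$ and $\bar F_K\ge\bar F_Y-2/\|Y\|$ imply

$$\bar F_{\mathcal R^iK}(x)\ge\bar F_{\mathcal R_0^iY}(2x)-\frac{2}{\|\mathcal R_0^iY\|}\qquad(i\ge0).\tag{3.9}$$

The same proof applies with $\mathcal R_0$ in place of $\mathcal R$.

Take $\|Y\|=\varsigma$. Every symmetric log-concave $K$ whose width exceeds a suitable constant satisfies the hypothesis of eq. (3.9). By rescaling, the growth factors $\|\mathcal R_0^iY\|/\|Y\|$ of any two symmetric log-concave laws therefore agree within a constant factor.

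In particular, $a_i=\|\mathcal R_0^iJ\|$ satisfies $a_{i+l}\asymp a_ia_l$. Fekete's lemma gives $a_i\asymp2^{\theta i}$, with $315/302\le2^\theta\le\sqrt n$.

**Conclusion.** By eq. (3.6) and (U), the tail of $K_m$ is at most that of $\mathcal R_0^mJ/T$. This gives (a).

In the ordered phase, some $K_{m_1}$ satisfies the hypothesis of eq. (3.9) with $Y=\varsigma J$. This gives (b) for $K_m$. For $T\le T_0=1/\varsigma$ we may instead take $K=Y=J/T$, which proves order with uniform constants. The bounds for $U_m$ and $V_m$ follow from eq. (3.6) and (U).

For (c), part (b) gives $\bar F_{K_m}(c\Lambda_m)\ge1/2$ at large $m$. For $x\ge4$ we also have

$$\bar F_{K_{m+1}}(3nx/4)\ge2^{1-n}\,\bar F_{K_m}(x)^{2n}.$$

Since $3n/4>2^\theta$, finitely many iterations give $\bar F_X(2M\Lambda_m)\gtrsim1$ for any fixed $M$. By (a), a fixed part of this mass lies below a constant multiple of $\Lambda_m$. Unimodality then yields (c). ∎

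Part (b) and unimodality imply a bound that we use repeatedly:

$$\sup_y\mathbb E\,e^{-|y-|K_m||}\lesssim1/\Lambda_m .\tag{3.10}$$

### 3.3 Effective stiffness

Let $\mathbb P_k$ be the ensemble in which all spins above level $k$ are frozen at independent uniform values, while the others are in equilibrium. The frozen spins frustrate half of the level-$k$ blocks, and so create domain walls at scale $2^k$. The equilibrium ensemble is $\mathbb P_N$. Throughout, $k<N$.

There are $\nu_m=(2^d-1)2^{-dm}$ branches of level $m$ per site. We drop a factor $1-2^{-dN}$ common to all site averages, as it does not affect the theorem.

Consider a level-$m$ branch with end spins $S_u,S_{u'}$, midpoint $v$ and half couplings $K,K'$. When these three spins are fixed, spin-flip symmetry makes the magnetization of each interior site $x$ linear in them. Let $\alpha_x$ be the coefficient of $S_v$, so that $\alpha_v=1$. The fluctuations of $S_v$ contribute

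$$\iota_m=w\,{\rm sech}^2(KS_u+K'S_{u'}),\qquad w=\nu_m\sum_x\alpha_x^2\le1,\tag{3.11}$$

to the spin variance per site.

Let $I_m^{(k)}$ be the mean of $\iota_m$ in $\mathbb P_k$. By the law of total variance, $\sum_{m\le j}I_m^{(k)}$ is the mean of $1-\langle S_x\rangle^2$ when the spins above level $j$ are held fixed. Thus $I_m^{(k)}$ is the quantity in eq. (2.1), and we may define

$$\Upsilon/\Upsilon^{\rm eff}=I_m^{(k)}/I_m^{(N)}.$$

The rest of the system acts on the poles of a level-$m$ block through a symmetric coupling $H_m$, independent of the block. In $\mathbb P_k$,

$$H_k^{(k)}=\pm\infty,\qquad H^{(k)}_{m-1}=K'\star\big(V_m+H^{(k)}_m\big).$$

Define the biases

$$\gamma_m(x)=\mathbb E\big[\tanh(x+H_m^{(N)})-\tanh(x+H_m^{(k)})\big],\qquad g_m(x)=\mathbb E\,\gamma_m(x+V_m).\tag{3.12}$$

Let $\phi$ be any function of the couplings of a level-$m$ branch and of $s=S_uS_{u'}$. Write $\phi^\pm$ for its values at $s=\pm{\rm sgn}\,U$. The mean of $s$ is $\tanh(U+V_m+H_m)$, so

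$$\mathbb E_k\phi-\mathbb E_N\phi=\tfrac12\,\mathbb E\big[(\phi^--\phi^+)\,g_m(|U|)\big].\tag{3.13}$$

**Proposition 2.** *There is $m_0$ such that, for $k\ge m_0$ and $1\le m\le k$,*

$$0\le g_m(|x|)\lesssim2^{-(k-m)(d-\theta)},\qquad0\le I_m^{(k)}-I_m^{(N)}\lesssim\Lambda_m^{-1}\,2^{-(k-m)(d-\theta)}.\tag{3.14}$$

*For $m\ge m_0$ the last bound is two-sided, and $I_m^{(N)}\asymp\Lambda_m^{-1}$. The energies per bond satisfy $e^{(k)}-e^{(N)}\asymp2^{-k(d-\theta)}$.*

In particular,

$$\Upsilon/\Upsilon^{\rm eff}-1\asymp(2^m/2^k)^{d-\theta},$$

which is eq. (2.2).

*Proof.* **Step 1: positivity.** Consider a ring of three couplings $K,K',H$. Its log partition function is $\ln\cosh(U+H)$ plus a term independent of $H$, where $U=K\star K'$. Differentiating in $K$ and subtracting the two ensembles gives

$$\gamma_{m-1}(K)=\mathbb E_{K'}\big[\partial_KU\;g_m(U)\big],\qquad\partial_KU=\tfrac12\big[\tanh(K+K')-\tanh(K-K')\big].\tag{3.15}$$

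Call a function *positive* if it is odd and nonnegative on $x>0$. The function $\gamma_k(x)=\mathbb E\tanh(x+H_k^{(N)})$ is positive, because $H_k^{(N)}$ is symmetric. Positivity passes from $\gamma_m$ to

$$g_m(x)=\int_0^\infty\gamma_m(y)\,[p_{V_m}(y-x)-p_{V_m}(y+x)]\,dy$$

by unimodality. It passes from $g_m$ to $\gamma_{m-1}$ because $\partial_KU$ has the sign of $K'$. Since $|\partial_KU|\le1$, we also have $\|g_{m-1}\|_\infty\le\|\gamma_{m-1}\|_\infty\le\|g_m\|_\infty\le1$.

Equation (3.13) now gives

$$I_m^{(k)}-I_m^{(N)}=\tfrac12\,\mathbb E\big[w\,G\,g_m(|U|)\big]\ge0,\tag{3.16}$$

where $G={\rm sech}^2(|K|-|K'|)-{\rm sech}^2(|K|+|K'|)\ge0$. This step holds for all $k<N$.

**Step 2: the conservation law.** Put

$$\Phi_m=\mathbb E[K_m\gamma_m(K_m)]=n\,\mathbb E[U_mg_m(U_m)],$$

the second expression applying for $m\ge1$. Then $e^{(k)}-e^{(N)}=T\Phi_0$.

Direct differentiation gives $K\partial_KU+K'\partial_{K'}U=U+D$, with

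$$D=\tfrac12\big[\zeta(K+K')-\zeta(K-K')\big],\qquad\zeta(x)=x\tanh x-\ln\cosh x .$$

The function $\zeta$ is even and increases to $\ln2$, with $\ln2-\zeta(x)\lesssim e^{-|x|}$. Thus $D$ has the sign of $U$, and $|D|\lesssim e^{-||K|-|K'||}$.

Multiply eq. (3.15) by $K$, average, and symmetrize in $K,K'$. Using $2n=2^d$ and eq. (3.10), we obtain

$$0\le\Phi_{m-1}-2^{-d}\Phi_m=\tfrac12\,\mathbb E[D\,g_m(U)]\lesssim\|g_m\|_\infty/\Lambda_m .\tag{3.17}$$

At the top level, $|H_k^{(N)}|\le|K_k'|$. Therefore

$$\tfrac12\,\mathbb E\big[|K_k|\tanh|K_k|\,;\,|K_k|\ge|K_k'|\big]\le\Phi_k\le\mathbb E|K_k|,$$

and Lemma 1 gives $\Phi_k\asymp\Lambda_k$.

**Step 3: $\Phi_m$ controls the whole bias.** We show that for large $m<k$,

$$\|g_m\|_\infty\le2^{-d-1}\|g_{m+1}\|_\infty+c\,\Phi_m/\Lambda_m .\tag{3.18}$$

Write $\Lambda=\Lambda_m$ and $V=V_m$. Split the average $g_m(x)=\mathbb E\gamma_m(x+V)$ into three parts.

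- The event that $|V|\le\eta\Lambda$ or $|x+V|\le\eta\Lambda$ has probability $O(\eta+1/\Lambda)$, by (U) and Lemma 1(b). On it we use $|\gamma_m|\le\|g_{m+1}\|_\infty$.
- Suppose $|x+V|>M\Lambda$. Insert $|\partial_KU|\le\mathbf 1_{|K'|\ge|K|}+e^{-||K|-|K'||}$ in eq. (3.15). This gives $|\gamma_m|\lesssim(M^{-2}+1/\Lambda)\|g_{m+1}\|_\infty$.
- On the remaining set, $p_V\le1/(2\eta\Lambda)$ by unimodality. Lemma 1(c) gives $\int_{\eta\Lambda\le|y|\le M\Lambda}|\gamma_m(y)|\,dy\le c(\eta,M)\,\Phi_m$.

Choosing $\eta$ small, then $M$ and $m$ large, proves eq. (3.18).

Now iterate eq. (3.18). We have $\Phi_{m+i}\le2^{di}\Phi_m$ from eq. (3.17), and $\|g_k\|_\infty\le1\lesssim\Phi_k/\Lambda_k$. Hence

$$\|g_m\|_\infty\lesssim\Phi_m/\Lambda_m .\tag{3.19}$$

The relative error in eq. (3.17) is therefore $O(\Lambda_m^{-2})$, which is summable. It follows that

$$\Phi_m\asymp2^{-d(k-m)}\Lambda_k .\tag{3.20}$$

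For the finitely many levels below $m_0$, we use eq. (3.17) with $\|g_m\|_\infty\le\|g_{m_0}\|_\infty$. This extends eq. (3.20) down to $m=0$ and proves the energy estimate. Equations (3.10), (3.16), (3.19) and (3.20) give the upper bounds in eq. (3.14).

**Step 4: droplets contain a positive fraction of the spins.** Let $q_m=1-\sum_{i\le m}I_i^{(m)}$ be the overlap per site in $\mathbb P_m$. The frozen sites contribute $2^{-dm}$ to it.

The two poles of a block are equivalent in law. So each half of a level-$(m+1)$ branch contributes $(q_m-2^{-dm})/4$ to $\mathbb Ew$. Adding the midpoint, we find $\mathbb Ew\le q_m$.

In $\mathbb P_{m+1}$ the end spins of this branch are uniform, and each term of $w$ is independent of $K$ or of $K'$. Equation (3.10) gives $I^{(m+1)}_{m+1}\lesssim q_m/\Lambda_m$. By Step 1, $I_i^{(m+1)}\le I_i^{(m)}$ for $i\le m$. Thus

$$q_{m+1}\ge q_m\,(1-c/\Lambda_m).$$

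Since also $q_m\ge2^{-dm}$, we conclude that $\inf_mq_m>0$.

Return to a branch of large level $m$. Let $w_1\le1$ be the part of $w$ that comes from one branch of its first half. We have just shown that $\mathbb Ew_1\gtrsim1$. We can write $K=U'+V'$, where $U'$ is the coupling of that smaller branch and $V'$ is independent of $(w_1,U')$.

By Lemma 1(a) and (c), $\mathbb E[w_1\,p_{V'}(x-U')]\gtrsim1/\Lambda_m$ for $|x|\le M\Lambda_m$. The coupling $K'$ is independent of the first half. So for every function $f\ge0$,

$$\mathbb E[w\,f(K,K')]\ge\frac{c_M}{\Lambda_m^2}\int_0^{M\Lambda_m}\!\!\int_0^{M\Lambda_m}f(K,K')\,dK\,dK' .\tag{3.21}$$

**Step 5: lower bounds.** Unimodality gives $2x\,p_U(x)\le1$. Hence

$$\Phi_m\le n\|g_m\|_\infty\Big(2+\mathbb E\big[|U|\,;\,|U|>M\Lambda_m-2\big]\Big)+n\int_2^{M\Lambda_m-2}g_m(x)\,dx .$$

By eq. (3.19) and Lemma 1(a), the first term is at most $\Phi_m/2$ when $M$ and $m$ are large. The integral is thus at least $\Phi_m/2n$.

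Apply eq. (3.21) to eq. (3.16), keeping only $K\ge2$ and $K'=K+t$ with $0\le t\le1$. In this region $G\gtrsim1$. At fixed $t$, the coupling $U$ increases with $K$ at the rate $\tanh(2K+t)\le1$, and it sweeps through $[2,M\Lambda_m-2]$. Therefore

$$I_m^{(k)}-I_m^{(N)}\gtrsim\Phi_m/\Lambda_m^2\asymp\Lambda_m^{-1}\,2^{-(k-m)(d-\theta)} .$$

Finally, $I_m^{(N)}\lesssim1/\Lambda_m$ by eq. (3.10). If $|U|\le\Lambda_m$, the probability of $s=-{\rm sgn}\,U$ is at least $\frac14P(V_m\le-|U|)\gtrsim1$. Equation (3.21) then gives the reverse bound. ∎

### 3.4 Growth law

We call a sequence *negligible* if it is $O(2^{-pm})$ for every $p$. Constants in this subsection may depend on $T$ and $\varepsilon$.

**Lemma 3.** *Outside a set of couplings of negligible probability, a level-$m$ block with fixed poles has the following properties, for every initial state.*

*(a) After $\exp[(1+\varepsilon)bn^m]$ or more MCS, its distance from equilibrium in total variation is negligible.*

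*(b) The probability that a level-$m$ midpoint flips within $2\exp[(1-\varepsilon)bn^m]$ MCS is negligible.*

*Proof.* **The barrier.** Let $Z(S,S')$ be the partition function of a block with pole spins $S,S'$. Setting $S=0$ means deleting the bonds at the first pole. By spin-flip symmetry,

$$\ln\frac{Z(S,S')}{Z(0,S')}=B+KSS'$$

for some $B$, with $B=0$ for a single bond. Summing over midpoints gives

$$B=\sum_{\rm branches}\left[B'+\tfrac12\ln\left(1+\frac{\sinh^2K}{\cosh^2K'}\right)\right],$$

where $B'$ and $K$ belong to the half adjacent to the first pole.

Set $r=\lfloor3m/5\rfloor$, and call the sites above level $r$ *slow*. A site of level $m$ is a pole of $2n^{m-1-r}$ independent level-$r$ blocks. The mean of the sum of their $B$'s is $(b+o(1))n^m$, by eq. (3.2).

Let $h$ be the dimensionless field that a level-$r$ block exerts on one of its poles. Let $\langle\cdot\rangle_0$ be the Gibbs average with the bonds at that pole deleted. Put $\delta=\varepsilon b/2$. We impose three conditions.

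- **(G1)** In each level-$r$ block, $\sum|J_{xy}|/T\le n^m2^{-m/10}$.
- **(G2)** The sum of $|K|$ and $\langle|h|\rangle_0$ over all level-$r$ blocks and their poles is at most $n^m2^{-m/10}$.
- **(G3)** At each interior slow site, $\sum B\le(b+\delta)n^m$. At each site of level $m$, also $\sum B\ge(b-\delta)n^m$.

Every $L^p$ norm of $K_r$ and of $\langle|h|\rangle_0$ is $O(n^{r/2})$. For the latter, this holds because the spins are independent of the deleted Gaussian couplings. The sums in (G1) and (G2) thus have $L^p$ norms $O(2^{dr})$ and $O(2^{d(m-r)}n^{r/2})$. For $d\ge3$, both are $O(n^m2^{-m/5})$.

Each $B$ is bounded by $\sum|J_{xy}|/T$ over the $n^r$ bonds at its pole. By the Marcinkiewicz–Zygmund inequality, the fluctuations in (G3) have $L^p$ norm $O(n^m2^{-2m/5})$. Markov's inequality and a union bound show that (G1)–(G3) fail with negligible probability.

**Fast spins.** Write $\Omega$ for any deterministic factor $\exp[o(n^m)]$. Let $\pi$ be the Gibbs measure, and use its $L^2$ norm. Let $\mathcal E(f)=\sum_x\pi({\rm Var}_xf)$, where ${\rm Var}_x$ is the conditional variance in the free spin $x$. Let $\bar f$ be the conditional mean of $f$ given the configuration $\xi$ of the slow spins.

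There are $o(n^m)$ slow sites, so (G2) gives $\pi(\xi)\ge1/\Omega$ for every $\xi$. Given $\xi$, the level-$r$ blocks are independent. Comparing each with the uniform measure through (G1) [14], and tensorizing, gives

$$\|f-\bar f\|^2\le\Omega\,\mathcal E(f).\tag{3.22}$$

Both statements remain true if one more slow spin is held fixed.

**From inequalities to sweeps.** A half-sweep acts on a density $\rho$ relative to $\pi$ as an orthogonal projection. If $\rho$ results from one half-sweep and $\rho'$ from the next, then

$$\mathcal E(\rho)\le2^{dm}\big(\|\rho\|^2-\|\rho'\|^2\big).$$

Indeed, ${\rm Var}_x\rho=0$ on the sublattice just updated, and $\pi({\rm Var}_x\rho)\le\|\rho-\rho'\|^2$ on the other.

By (G1), $\|\rho\|^2\le\exp(4^{dm})$ initially. Suppose that all probability densities obey $\|\rho\|^2\le A_0+A_1\mathcal E(\rho)$, with $A_1\ge1$. Then after $t+1$ half-sweeps,

$$\|\rho\|^2\le A_0+\exp\big(4^{dm}-2^{-dm}t/A_1\big).\tag{3.23}$$

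**Proof of (a).** We use a decomposition argument in the manner of ref. [15]. Let $\xi_\pm$ differ only at a slow site $v$, and let $h_v$ be the total field on $v$. For a configuration $\sigma$ of the fast spins, put $\mu(\sigma)=\min_\pm\pi(\xi_\pm,\sigma)$. Its total mass is

$$|\mu|=\pi(\xi_+)\,\frac{\langle e^{-|h_v|}\rangle_0}{\langle e^{h_v}\rangle_0}\ge\Omega^{-1}e^{-(b+\delta)n^m},$$

by Jensen's inequality, (G2) and (G3).

Insert $f(\xi_\pm,\sigma)$ between $\bar f(\xi_+)$ and $\bar f(\xi_-)$, and integrate the square against $\mu$. This gives

$$|\mu|\,\big[\bar f(\xi_+)-\bar f(\xi_-)\big]^2\le3\|f-\bar f\|^2+6\,\mathcal E(f).$$

Any two slow configurations are joined by $o(n^m)$ flips. With eq. (3.22), we obtain

$${\rm Var}\,f\le\Omega\,e^{(b+\delta)n^m}\mathcal E(f).$$

Equation (3.23) with $A_0=1$ proves (a).

**Proof of (b).** Hold a midpoint $v$ at its initial value, say $+1$. It suffices to sum, over the steps, the probability that the heat-bath rule would flip it. That probability is at most the mean of $e^{-\lambda h_v}$, for any $0\le\lambda\le2$.

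We first give a bound valid at all times. The neighbors of $v$ have just been updated, independently of one another. For a neighbor whose bare couplings are $K$ to $v$ and $K'$ to its other neighbor, Hoeffding's lemma bounds the logarithm of its factor by

$$-\lambda|K|\tanh(|K|-|K'|)+\lambda^2K^2/2,$$

whatever the other spins are. Now

$$\mathbb E\big[|K|\tanh(|K|-|K'|)\big]=\tfrac12\,\mathbb E\big[(|K|-|K'|)\tanh(|K|-|K'|)\big]>0 .$$

For small $\lambda$ the bound therefore has negative mean. There are $2n^{m-1}$ independent terms. Outside a further negligible set of couplings, the flip probability is at most $e^{-cn^m}$ at every step.

At later times we can do better. Since $\bar\rho\le\Omega$, eq. (3.22) gives $\|\rho\|^2\le\Omega+\Omega\,\mathcal E(\rho)$. By eq. (3.23), $\|\rho\|^2\le\Omega$ after $\Omega$ half-sweeps from any state.

Split a product of at least twice as many projections in the middle, and apply the Cauchy–Schwarz inequality. This gives $\|\rho\|_\infty\le\Omega$ from then on. With $\lambda=1$, the flip probability per step is now at most

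$$\Omega\,\pi(e^{-h_v})\le\Omega\max_\xi\langle e^{h_v}\rangle_0^{-1}\le\Omega\,e^{-(b-\delta)n^m}.$$

The total is at most $\Omega e^{-cn^m}+\Omega e^{-\delta n^m}$, which is negligible. ∎

### 3.5 Spin auto-correlation function

We now prove the theorem. Let $k$ be given by eq. (3.3). Let $j\le k$ be the largest integer with $(1+\varepsilon)bn^j\le\ln\tau$. Then $2^j\asymp L(\tau)$ and $2^k\asymp R(t_{\rm w})$.

**The aging state.** Fix a bond. For each $m>k$, consider the midpoint of the level-$m$ branch that contains it. Until the first of these midpoints flips, every block of level at least $k$ containing the bond evolves with fixed poles.

Summing Lemma 3(b) over $m>k$, the probability of any such flip before time $2t_{\rm w}$ is negligible in $k$, uniformly in $N$. The poles of the level-$k$ block thus retain their initial values, which are uniform and independent of the couplings. By Lemma 3(a), its interior has equilibrated by time $t_{\rm w}$.

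Let $C^{(k)}$ be the stationary auto-correlation function in $\mathbb P_k$. We have shown that

$$C(\tau;t_{\rm w})=C^{(k)}(\tau),\qquad e(t_{\rm w})=e^{(k)},\tag{3.24}$$

up to errors negligible in $k$. For the energy, the exceptional event is handled by the Cauchy–Schwarz inequality. Equation (3.5) now follows from Proposition 2.

**Decomposition by scale.** For an interior site $x$ of a level-$m$ branch, let $c_x^{(m)}(\tau)$ be its stationary auto-correlation with the ends of the branch fixed. Set $c_v^{(m-1)}=1$ for the midpoint.

Let $\Pi,\Pi'$ be the two half-sweep projections, labeled so that $\Pi S_x=S_x$. Then $c_x^{(m)}(\tau)=(S_x,(\Pi\Pi'\Pi)^\tau S_x)$. This decreases with $\tau$ to the squared magnetization of $x$. Put

$$\iota_m(\tau)=\nu_m\sum_x\Big[\big\langle c_x^{(m-1)}(\tau)\big\rangle-c_x^{(m)}(\tau)\Big],$$

where the bracket averages over $S_v$. Then $\iota_m(\infty)=\iota_m$, and telescoping gives $1-C^{(k)}(\tau)=\sum_{m\le k}\mathbb E_k\iota_m(\tau)$. Consequently,

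$$C_{\rm eq}(\tau)-C^{(k)}(\tau)=\sum_{m\le k}(\mathbb E_k-\mathbb E_N)\,\iota_m(\tau)-\sum_{k<m\le N}\mathbb E_N\iota_m(\tau).\tag{3.25}$$

We compare each part with

$$X=\Lambda_j^{-1}\,2^{-(k-j)(d-\theta)},$$

which is of the order of the right-hand side of eq. (3.4). Below, an error is called negligible if its maximum over the end spins has negligible mean.

**Levels $m\le j$.** Together these terms equal $(\mathbb E_k-\mathbb E_N)\,\nu_j\sum_x[1-c_x^{(j)}(\tau)]$, the sum running over one level-$j$ branch. By Lemma 3(a), replacing $\tau$ by $\infty$ changes this observable by an error negligible in $j$. By eqs. (3.13) and (3.14), the effect on eq. (3.25) is $o(X)$.

What remains is

$$\sum_{m\le j}\big(I_m^{(k)}-I_m^{(N)}\big)\asymp X,$$

by Proposition 2. The sum is dominated by its last term, because $d-2\theta\ge1$.

**Level $j+1$, if $j<k$.** These droplets may be only partly active. Let $\tau'=\lceil\exp[(1+\varepsilon)bn^j]\rceil\le\tau$. Monotonicity gives

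$$c_x^{(j+1)}(\infty)\le c_x^{(j+1)}(\tau)\le c_x^{(j+1)}(\tau').$$

By Lemma 3, within time $\tau'$ the midpoint stays fixed and both halves equilibrate. Hence, up to negligible errors,

$$0\le\iota_{j+1}(\tau)\le\iota_{j+1}.$$

The difference $\iota_{j+1}^-(\tau)-\iota_{j+1}^+(\tau)$ thus lies between $-{\rm sech}^2(|K|+|K'|)$ and ${\rm sech}^2(|K|-|K'|)$, up to the same errors. By eq. (3.10), these two functions have means of size $O(\Lambda_j^{-2})$ and $O(\Lambda_j^{-1})$. So this level contributes between $-o(X)$ and $O(X)$.

**Higher levels.** Suppose $m\ge j+2$ or $m>k$. Then $\ln\tau\le(1-\varepsilon)bn^m$, and Lemma 3(b) makes $\iota_m(\tau)$ negligible in $m$. By eqs. (3.13) and (3.14), the terms with $m\le k$ sum to $o(X)$.

The terms with $m>k$, and the error in eq. (3.24), are negligible in $k$. They are also $o(X)$, since $X\ge T\,2^{-k(d-\theta)}$.

All the $o(X)$ estimates hold as $j\to\infty$, uniformly in $N>k\ge j$. Choosing $\tau_*$ large proves eq. (3.4). The constants in the leading term come only from Lemma 1 and Proposition 2, so they are uniform for $T\le T_0$. ∎

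## 4. Discussions

On the Migdal–Kadanoff lattice, the scaling law tested in ref. [2] is a consequence of the heat-bath dynamics. In terms of the two times, it reads

$$\Delta C\asymp T\left(\frac{\ln\tau}{b}\right)^{-\theta/(d-1)}\left(\frac{\ln\tau}{\ln t_{\rm w}}\right)^{(d-\theta)/(d-1)} .\tag{4.1}$$

In $d=3$ the numerical value is $\theta\simeq0.25$ [9], so that $\kappa\simeq2.75$. This lies within the range that ref. [2] found on the cubic lattice.

The growth-law ambiguity of ref. [2] is resolved for this model. The scaling variable is $\ln\tau/\ln t_{\rm w}$, and a correction that decays as a power of $\tau/t_{\rm w}$ is excluded at long times.

Eliminating $R$ between eqs. (3.4) and (3.5) gives

$$\Delta C\asymp T\,L(\tau)^{d-2\theta}\,\big[e(t_{\rm w})-e_{\rm eq}\big].\tag{4.2}$$

At fixed $\tau$, the violation of time-translational invariance is therefore of the same order as the excess energy. This form can be compared with data without fitting a growth law for $R$.

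The result has three limits.

- It determines the amplitude only up to constant factors, and it does not describe the crossover windows excluded by eq. (3.3).
- It concerns correlations and the energy. We have not derived the corresponding law for the ac susceptibility.
- It does not prove eq. (1.2) on the cubic lattice, where even the existence of an ordered phase in $d=3$ is open [12]. The positivity argument uses the series–parallel structure, and the barrier exponent $d-1$ reflects the large coordination of high-level sites.

To conclude, frozen domain walls soften the droplets of the hierarchical spin glass on every smaller scale. The relative softening is of order $(L/R)^{d-\theta}$, and it governs the weak violation of time-translational invariance throughout the quasi-equilibrium regime.

## References

1. D. S. Fisher and D. A. Huse, Phys. Rev. B **38** (1988) 373; **38** (1988) 386.
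2. T. Komori, H. Yoshino and H. Takayama, J. Phys. Soc. Jpn. **69** (2000) 1192, cond-mat/9908078.
3. K. Hukushima, H. Yoshino and H. Takayama, cond-mat/9910414; H. Yoshino, K. Hukushima and H. Takayama, Phys. Rev. B **66** (2002) 064431.
4. P. E. Jönsson, H. Yoshino, P. Nordblad, H. Aruga Katori and A. Ito, Phys. Rev. Lett. **88** (2002) 257204.
5. L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79** (1997) 2168.
6. B. W. Southern and A. P. Young, J. Phys. C **10** (1977) 2179; A. N. Berker and S. Ostlund, J. Phys. C **12** (1979) 4961.
7. F. Ricci-Tersenghi and F. Ritort, J. Phys. A **33** (2000) 3727.
8. F. Scheffler, H. Yoshino and P. Maass, Phys. Rev. B **68** (2003) 060404; M. Sasaki and O. C. Martin, Phys. Rev. Lett. **91** (2003) 097201.
9. B. Drossel and M. A. Moore, Phys. Rev. B **70** (2004) 064412.
10. J.-P. Bouchaud, F. Krzakala and O. C. Martin, Phys. Rev. B **68** (2003) 224404.
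11. P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93** (1984) 379.
12. Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal–Kadanoff lattice*, arXiv:2609.38220.
13. Z. W. Birnbaum, Ann. Math. Statist. **19** (1948) 76; S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications* (Academic Press, 1988); L. Lovász and S. Vempala, Random Struct. Algorithms **30** (2007) 307.
14. R. Holley and D. Stroock, J. Stat. Phys. **46** (1987) 1159.
15. M. Jerrum, J.-B. Son, P. Tetali and E. Vigoda, Ann. Appl. Probab. **14** (2004) 1741.
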